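# Splicing Orderings: a Way Below Factor Two for the Ulam Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ulam distance between two orderings of the same vertices is the least number of vertices needed to cover all pairs on which they disagree. Given $m$ orderings, Ulam Center asks for an ordering that minimises the largest distance to them. Any input is a 2-approximation, and it was open whether polynomial time allows a better ratio when $m$ is part of the input.

We show that it does. We give a deterministic $(67/35+\varepsilon)$-approximation algorithm, where $67/35<1.915$. It cuts a constant number of inputs into $O(\log m)$ blocks and copies each block from one of them.

We also obtain a $(17/9+\varepsilon)$-approximation for Ulam Median, where $17/9<1.889$. The best previous ratio for that problem was 1.968.

## 1 Introduction

Rank aggregation asks for a single ordering that summarises several given ones. Each input can be seen as an acyclic tournament, and a candidate ordering is judged by the backward arcs it creates in these tournaments. Counting these arcs gives the Kendall tau distance, whose sum over the inputs can be minimised up to any factor $1+\varepsilon$ [11]. Counting the vertices needed to cover them gives the *Ulam distance*, which is the edit distance on permutations where one operation moves one vertex.

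Two objectives are classical. *Ulam Median* minimises the average distance to the inputs, and *Ulam Center* minimises the largest one. Both are NP-hard [3, 10]. Unless P = NP, neither has a PTAS, even for four inputs [1, 2]. For both, the triangle inequality shows that the best input is a 2-approximation.

For the median, Chakraborty, Das and Krauthgamer [5] were the first to go below 2. The ratio was later lowered to 1.999 [6], and then to 1.968 by Carmel, Das and Nguyen [4]. For the center, Chakraborty, Gajjar and Jha [7] obtained a ratio below $3/2$ in time $n^{O(m^2\log m)}$ for $m$ orderings of $n$ vertices. This is polynomial only for fixed $m$. Whether the factor 2 can be beaten for unrestricted $m$ is listed as open by Azgor *et al.* [1].

In this paper, we answer that question. Our approach has a parallel in the work of Davot, Isenmann, Roy and Thiebaut [9] on the degreewidth of tournaments. They account for backward arcs one vertex at a time, and observe that a vertex incident to few of them has few possible positions. They then recognise sparse tournaments by cutting them into consecutive pieces, each with very few admissible orderings.

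For the Ulam distance, the quantity we attach to a vertex is its *load*, the fraction of a small panel of inputs in which it is displaced. The pieces are $O(\log m)$ blocks, and the admissible orderings of a block are those proposed by the panel. The position of each cut is known up to the amount of disagreement around it, so the cuts can be enumerated in polynomial time. We use no theorem of [9] as a black box.

Several ingredients have known origins. Distinguishing whether the displaced sets of the inputs overlap much or little is due to [5, 6]. Aligning a constant number of sequences by dynamic programming goes back to Sankoff [14] and was used for the Ulam distance in [5, 7]. Selecting a few inputs and randomising where they disagree comes from the Hamming setting [12]. Our choice of the panel is a standard first-order optimality argument, as in [8].

**Results and organization of the paper.** Section 2 defines panels, loads and alignments. In Section 3, we show that a panel with small loads determines an optimal ordering almost entirely, and we deduce the ratio $17/9+\varepsilon$ for the median. In Section 4, we show how to splice the members of a panel into one ordering that is good for all inputs at once. Finally, Section 5 combines the two tools into a $(67/35+\varepsilon)$-approximation for the center, and extends both results to any fixed number of clusters.

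## 2 Preliminaries

### 2.1 Notations

We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. All orderings are on a set $V$ of $n\ge 2$ vertices, and $\mathrm{pos}_\sigma(v)\in[n]$ is the position of $v$ in $\sigma$. Two orderings *agree* on $X\subseteq V$ if they order $X$ in the same way.

Let $B(\sigma,\pi)$ be the graph on $V$ whose edges are the pairs ordered differently by $\sigma$ and $\pi$. These are the backward arcs, in the ordering $\pi$, of the acyclic tournament defined by $\sigma$. The *Ulam distance* $\delta(\sigma,\pi)$ is the size of a minimum vertex cover of $B(\sigma,\pi)$. Equivalently, it is $n$ minus the length of a longest common subsequence. It is a metric, and it can be computed in polynomial time.

The inputs are $\sigma_1,\dots,\sigma_m$ with $m\ge2$. Ulam Center and Ulam Median minimise, respectively,
$$\mathrm{rad}(\omega)=\max_{j}\delta(\omega,\sigma_j)\qquad\text{and}\qquad \mathrm{avg}(\omega)=\frac1m\sum_j\delta(\omega,\sigma_j).$$

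We need one probabilistic tool.

**Theorem 1** (McDiarmid [13]). *Let $Z$ be a function of $N$ independent random variables, such that changing one variable changes $Z$ by at most $\tau$. Then $\Pr[Z\ge \mathbb E Z+t]\le\exp(-2t^2/(N\tau^2))$ for all $t>0$.*

### 2.2 Links to a reference ordering

Throughout, $\pi$ is a *reference ordering*, which will be an optimal solution. For each $j$, fix a minimum vertex cover $D_j$ of $B(\sigma_j,\pi)$, and call its vertices *displaced* in $\sigma_j$. The algorithms know neither $\pi$ nor the sets $D_j$.

**Observation 2.** *If $\omega$ agrees with $\pi$ on $X$, then $\delta(\omega,\sigma_j)\le |D_j|+|V\setminus(X\cup D_j)|$ for every $j$.*

*Proof.* The orderings $\omega$ and $\sigma_j$ agree on $X\setminus D_j$. ∎

Let $r\ge2$ be an even integer, which will depend only on $\varepsilon$.

**Definition 3.** A *panel* is a tuple $(j_1,\dots,j_r)\in[m]^r$, with repetitions allowed. Its *members* are $\alpha_i=\sigma_{j_i}$. For $v\in V$, let $T_v=\{i\in[r] : v\notin D_{j_i}\}$. The *load* of $v$ is $p(v)=1-|T_v|/r$.

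Note that $\sum_v p(v)=\frac1r\sum_i|D_{j_i}|$.

**Definition 4.** A *column* is a pair $(v,T)$ with $v\in V$ and $\emptyset\ne T\subseteq[r]$. Its *entries* are the pairs $(v,i)$ with $i\in T$. An *alignment* of the panel is a sequence of columns such that, for each $i$, the vertices of the columns with $i\in T$ spell $\alpha_i$.

Thus every pair $(v,i)$ is an entry of exactly one column.

**Lemma 5.** *There is an alignment with the following properties.*

- *Each $v$ with $T_v\neq\emptyset$ has the column $(v,T_v)$, called its main column.*
- *The main columns appear in the order of $\pi$.*
- *Every other column has a single entry.*

*Proof.* List the main columns in the order of $\pi$. For each $i$, those with $i\in T_v$ spell $\alpha_i$ with $D_{j_i}$ deleted. Insert columns $(v,\{i\})$ for $v\in D_{j_i}$ so as to spell all of $\alpha_i$. These insertions do not affect the other members. ∎

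We fix one such alignment and call it the *reference alignment*.

## 3 Results on panels with small loads

In this section, we compute from a panel an ordering whose distance to $\pi$ is quadratic in the loads. Let $\varphi(x)=\min(1,4x^2)$.

### 3.1 The consensus ordering

**Construction 1.** Give a column $(v,T)$ the *gain* $1-\varphi(1-|T|/r)$. Call the column *major* if $|T|>r/2$; all other columns have gain zero. Compute an alignment of maximum total gain. Each vertex has at most one major column, since its columns have disjoint sets $T$. The *consensus ordering* $\zeta$ lists the vertices of the major columns in the order of these columns, followed by the remaining vertices in any order.

This takes time $n^{O(r)}$. Indeed, an alignment is a path in an acyclic digraph whose nodes are the $(n+1)^r$ vectors of prefix lengths. The column $(v,T)$ can be appended when $v$ is the next vertex of $\alpha_i$ for all $i\in T$.

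**Lemma 6.** *We have $\delta(\zeta,\pi)\le 2\sum_v\varphi(p(v))$.*

*Proof.* Let $(v,T'_v)$ be the major column of $v$ in the computed alignment, with $T'_v=\emptyset$ if there is none. Put $p'(v)=1-|T'_v|/r$. The computed alignment has gain $\sum_v(1-\varphi(p'(v)))$. The reference alignment has gain at least $\sum_v(1-\varphi(p(v)))$. Hence
$$\sum_v\varphi(p'(v))\le\sum_v\varphi(p(v)).\tag{1}$$

Let $f(v)=|T_v\cap T'_v|/r$, so that $f(v)\ge 1-p(v)-p'(v)$. If some $i$ belongs to both $T_u\cap T'_u$ and $T_v\cap T'_v$, then $\pi$ and $\zeta$ both order $u,v$ as $\alpha_i$ does. Therefore the sets $T_v\cap T_v'$ are pairwise disjoint on a clique of $B(\zeta,\pi)$, and $f$ sums to at most 1 on every clique.

Let $h(v)=\min(1,(2f(v)-\tfrac12)_+)$. Then $h$ also sums to at most 1 on every clique. This is clear if at most one term is positive. If $t\ge2$ terms are positive, the sum is at most $2-t/2\le1$.

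Orient the edges of $B(\zeta,\pi)$ according to $\pi$. This orientation is transitive, so every directed path spans a clique. Let $\ell(v)\le1$ be the largest $h$-weight of a directed path ending at $v$, including $v$. Assign to $v$ the interval $(\ell(v)-h(v),\ell(v)]\subseteq(0,1]$. For an arc $(u,v)$ we have $\ell(v)-h(v)\ge\ell(u)$, so adjacent vertices get disjoint intervals.

By averaging, some point of $(0,1]$ lies in at least $\sum_v h(v)$ intervals, and their vertices form an independent set. Thus $\delta(\zeta,\pi)\le\sum_v(1-h(v))$.

Finally, put $s=p(v)+p'(v)$. We have $(2s-\frac12)_+\le 2s^2\le4p(v)^2+4p'(v)^2$, and so
$$1-h(v)\le\min\big(1,(2s-\tfrac12)_+\big)\le\varphi(p(v))+\varphi(p'(v)).$$
Summing over $v$ and using (1) gives the result. ∎

### 3.2 An approximation algorithm for Ulam Median

**Theorem 7.** *For every $\varepsilon\in(0,1)$, Ulam Median has a deterministic $(17/9+\varepsilon)$-approximation algorithm running in time $(mn)^{O(1/\varepsilon)}$.*

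*Proof.* Let $r$ be the least even integer with $r\ge8/\varepsilon$. Return the best ordering among the inputs and the consensus orderings of all $m^r$ panels.

Let $\pi$ be an optimal median and $\mu=\mathrm{avg}(\pi)$. Let $P(v)$ be the fraction of indices $j$ with $v\in D_j$, and put $Q=\sum_vP(v)^2$. Then $\sum_vP(v)=\mu$.

Since $\delta(\sigma_i,\sigma_j)\le|D_i\cup D_j|$, averaging over $i$ and $j$ shows that some input has $\mathrm{avg}(\sigma_i)\le2\mu-Q$.

For a uniformly random panel, $\mathbb E[p(v)^2]\le P(v)^2+P(v)/r$. By Lemma 6 and the triangle inequality, some panel has $\mathrm{avg}(\zeta)\le\mu+8Q+8\mu/r$.

If $Q\ge\mu/9$, the first bound is at most $17\mu/9$. Otherwise, the second is at most $(17/9+\varepsilon)\mu$. ∎

## 4 Splicing a panel

When loads are large, the proof above returns an input that is good on average. This does not suffice for the center. For instance, two inputs that differ by $2k$ disjoint swaps of consecutive vertices both have radius $2k$. Radius $k$ is reached by following each of them on half of the swaps.

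In this section, we extend this kind of mixing to arbitrary panels. We fix a panel and an integer $k$ with $|D_j|\le k$ for all $j$. In particular, $\sum_vp(v)\le k$.

### 4.1 Random splices

A *cut* is a vector of $\mathbb Z^r$. Its $i$-th coordinate tells where $\alpha_i$ is cut.

**Construction 2.** Let $c^1,\dots,c^q$ be cuts. The *blocks* are the integers $0,\dots,q$. The entry $(v,i)$ *lies in* block
$$\beta_i(v)=|\{t\in[q] : c^t_i<\mathrm{pos}_{\alpha_i}(v)\}|.$$
Let $n_b(v)$ be the number of entries of $v$ that lie in block $b$.

A *choice* for block $b$ is a pair $(i_b,\xi_b)\in[r]\times\{0,\dots,r/2-1\}$. Given a choice for every block, we build an ordering as follows.

- Block $b$ *claims* $v$ if $\beta_{i_b}(v)=b$.
- Among the blocks that claim $v$, the one maximising $n_b(v)+\xi_b$ *receives* $v$. Ties go to the smallest $b$.
- We list the blocks in increasing order, sorting the vertices received by block $b$ according to $\alpha_{i_b}$.
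- The unclaimed vertices come last, sorted according to $\alpha_1$.

The resulting ordering is called a *splice*.

**Observation 8.** *Let $\omega$ and $\tilde\omega$ be the splices given by cuts $c^1,\dots,c^q$ and $\tilde c^1,\dots,\tilde c^q$, with the same choices. Then $\delta(\omega,\tilde\omega)\le\sum_t\|c^t-\tilde c^t\|_1$.*

*Proof.* At most $\sum_t\|c^t-\tilde c^t\|_1$ entries change block. A vertex none of whose entries changes block has the same destination in both splices. The two splices agree on the set of these vertices. ∎

A prefix of the reference alignment defines a cut, whose $i$-th coordinate counts the columns $(v,T)$ of the prefix with $i\in T$. With cuts of this kind, taken from left to right, the blocks are runs of consecutive columns, and each entry lies in the block of its column.

For $x\in[0,1]$, let
$$g(x)=x+\tfrac12\,x(1-x)(4x-1)_+^2 .$$

**Lemma 9.** *Cut the reference alignment at any places, and draw the choices uniformly and independently. For every $j$, the splice $\omega$ satisfies*
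$$\mathbb E\,\delta(\omega,\sigma_j)\le|D_j|+\sum_{v\notin D_j}g(p(v))+\frac{3k}r.$$

*Proof.* Say that $v$ is *kept* if it has a main column, the block $b$ of this column has $i_b\in T_v$, and $b$ receives $v$.

The splice agrees with $\pi$ on the kept vertices. For two kept vertices in different blocks, this holds because main columns follow $\pi$. Two kept vertices in the same block $b$ are sorted by $\alpha_{i_b}$, in which neither is displaced. By Observation 2, it suffices to show that a vertex $v$ of load $p$ fails to be kept with probability at most $g(p)+3p/r$.

This is clear for $p=1$. Otherwise, let $b$ be the block of the main column of $v$. We have $n_b(v)\ge r(1-p)$ and $\sum_{b'\ne b}n_{b'}(v)\le rp$. With probability $1-p$ we have $i_b\in T_v$, and then $b$ claims $v$. In that case, $v$ is kept unless another block $b'$ claims it and
$$\xi_{b'}-\xi_b\ge n_b(v)-n_{b'}(v)\ge r(1-2p).$$

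Let $R=r/2$. For an integer $t\le R$, at most $R-t$ of the $R^2$ pairs $(\xi_{b'},\xi_b)$ have difference $t$. Put $y=(R-r(1-2p))_+=R(4p-1)_+$. Summing over $t\ge r(1-2p)$ gives
$$\Pr[\xi_{b'}-\xi_b\ge r(1-2p)]\le\frac{y(y+1)}{2R^2}\le\frac12(4p-1)_+^2+\frac3r.$$

Block $b'$ claims $v$ with probability $n_{b'}(v)/r$, and the variables $i_b,i_{b'},\xi_b,\xi_{b'}$ are independent. A union bound over $b'$ shows that $v$ fails to be kept with probability at most
$$p+(1-p)\,p\Big(\frac12(4p-1)_+^2+\frac3r\Big)\le g(p)+\frac{3p}r.\qquad∎$$

### 4.2 Positions of the cuts

To satisfy all inputs at once, we need about $\log m$ blocks, each with little influence. Guessing the cuts directly would take time $n^{\Theta(r\log m)}$. We therefore place them near positions that can be computed from the panel alone.

**Construction 3.** Let $\tau$ be a positive integer. Compute a maximal matching in the graph of pairs on which the members of the panel are not unanimous. Let $M$ be the set of matched vertices. We call $V\setminus M$ the *skeleton*; all members agree on it.

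An *$M$-entry* is an entry $(v,i)$ with $v\in M$. Its *level* is the number of skeleton vertices before $v$ in $\alpha_i$. Sort the $M$-entries by level, breaking ties in a fixed way, and *select* those whose rank is a multiple of $\tau$.

The *checkpoint* of a selected entry of level $x$ is the vector of positions of the $x$-th skeleton vertex in $\alpha_1,\dots,\alpha_r$, or the zero vector if $x=0$. Let $\gamma_1,\dots,\gamma_K$ be the checkpoints, in the order of the selected entries.

The following notions serve only in the analysis. An *anchor* is a skeleton vertex of load zero. It has a single column in the reference alignment. The anchor columns split the other columns into consecutive, possibly empty, *gaps*. A gap is *busy* if it contains a selected entry. For a gap, we write $e$ for its number of entries and $c^-,c^+$ for the cuts at its two ends, so that $\|c^+-c^-\|_1=e$.

Item (d) below is our counterpart of the position lemma of [9].

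**Lemma 10.** *The following hold.*

*(a) We have $K\le2r^2k/\tau$, and the gaps contain at most $3r^2k$ entries in total.*

*(b) All entries of a skeleton vertex that is not an anchor lie in the same gap.*

*(c) An $M$-entry has a smaller level than every $M$-entry of a later gap.*

*(d) If a selected entry lies in a gap with ends $c^-,c^+$, then its checkpoint $\gamma$ satisfies $c^-\le\gamma\le c^+$ coordinatewise.*

*Proof.* Let $U$ be the set of vertices of positive load. Then $|U|\le rk$, and all members agree with $\pi$ on $V\setminus U$. So $U$ meets every edge of the matching, and $|M|\le2rk$. This gives $K\le r|M|/\tau\le2r^2k/\tau$. The gaps contain $r|U\cup M|\le3r^2k$ entries, which proves (a).

Anchors belong to the skeleton, on which all members agree. Hence a skeleton vertex comes after the same anchors in every member, which proves (b). Two different gaps are separated by an anchor, which proves (c).

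For (d), let $a$ and $a'$ be the anchors just before and just after the gap, and let $x$ be the level of the entry. The $x$-th skeleton vertex is $a$ or comes after $a$, and it comes before $a'$. This holds in every member, so
$$c^-_i=\mathrm{pos}_{\alpha_i}(a)\le\gamma_i\le\mathrm{pos}_{\alpha_i}(a')-1=c_i^+.$$
If $a$ does not exist, then $c^-_i=0$. If $a'$ does not exist, then $c^+_i=n$. In both cases the corresponding inequality is trivial. ∎

We now cut the reference alignment at both ends of every busy gap, and after every $\tau$-th column inside it. Call these the *ideal cuts* $c^1,\dots,c^q$. A block inside a busy gap is *short*; it has at most $\tau$ columns. The other blocks are *long*. A long block consists of anchor columns and whole gaps that are not busy.

**Lemma 11.** *We have $q\le7r^2k/\tau$. A long block contains fewer than $\tau$ $M$-entries, and it contains either all or none of the entries of each skeleton vertex. Changing the choice of one block moves the splice by a distance of at most $\tau$.*

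*Proof.* There are at most $K$ busy gaps, and one with $e$ entries gets at most $e/\tau+2$ cuts. The bound on $q$ follows from Lemma 10(a).

By Lemma 10(c), the $M$-entries of a long block are consecutive in the sorted list. None is selected, so there are fewer than $\tau$. The claim on skeleton vertices follows from Lemma 10(b).

Now change the choice of block $b$. If $b$ is short, let $E$ be the set of vertices with an entry in $b$. If $b$ is long, let $E$ be the set of vertices of $M$ with an entry in $b$. In both cases $|E|\le\tau$.

A vertex with no entry in $b$ is never claimed by $b$, so its destination does not change. If $b$ is long, a skeleton vertex with an entry in $b$ is always claimed by $b$ and by no other block. All members sort these vertices in the same way. Hence the two splices agree on $V\setminus E$. ∎

From now on, we set
$$L=\lceil r^4\ln(2m)\rceil\qquad\text{and}\qquad\tau=\max(1,\lfloor k/L\rfloor).$$
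Note that $k/\tau\le2L$.

**Lemma 12.** *For the ideal cuts, there are choices whose splice $\omega$ satisfies, for all $j\in[m]$,*
$$\delta(\omega,\sigma_j)\le|D_j|+\sum_{v\notin D_j}g(p(v))+\frac{5k}r.$$

*Proof.* **Case 1: $k\ge L$.** Then $\tau\le k/L$, and there are $q+1\le8r^2k/\tau$ blocks. Draw the choices at random. By Lemma 11 and the triangle inequality, one choice changes $\delta(\omega,\sigma_j)$ by at most $\tau$. By Theorem 1, this distance exceeds its expectation by $2k/r$ or more with probability at most
$$\exp\Big(-\frac{8k^2/r^2}{8r^2k\tau}\Big)\le\exp(-L/r^4)\le\frac1{2m}.$$
A union bound over $j$ and Lemma 9 give the result.

**Case 2: $k<L$.** Then $\tau=1$. Each short block is a single column $(v,T)$, and the long blocks contain only entries of skeleton vertices. For a short block $b$, take $i_b\in T$ if its column is a main column. Otherwise take $i_b\notin T$, which is possible since $|T|=1<r$. All remaining parameters are arbitrary.

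Every vertex $v$ with a main column is claimed by the block of that column and by no other. Indeed, if $v$ has an entry in a long block, then all its entries lie there. Otherwise, all its columns are short blocks, and only the main one claims it.

Fix $i\in[r]$. Each long block is sorted as in $\alpha_i$, since it receives only skeleton vertices. Main columns follow $\pi$, so $\omega$ agrees with $\pi$ on $V\setminus D_{j_i}$. By Observation 2,
$$\delta(\omega,\sigma_j)\le|D_j|+|D_{j_i}\setminus D_j|.$$
Averaging over $i$ gives the bound $|D_j|+\sum_{v\notin D_j}p(v)$, and $p(v)\le g(p(v))$. ∎

### 4.3 A polynomial-time enumeration

It remains to describe the ideal cuts, up to a small error, by a word of length $O(\log m)$.

**Construction 4.** Let $\eta=\lceil\tau/r^4\rceil$. A *program* is a word over the $2r+2$ letters $\mathsf{next}$, $\mathsf{cut}$, $+_1,\dots,+_r$, $-_1,\dots,-_r$, with at most $K$ occurrences of $\mathsf{next}$. It acts on a pointer in $\mathbb Z^r$, initially zero.

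- The $t$-th occurrence of $\mathsf{next}$ sets the pointer to $\gamma_t$.
- The letters $+_i$ and $-_i$ add $\eta$ and $-\eta$ to the $i$-th coordinate.
- The letter $\mathsf{cut}$ outputs the pointer as the next cut.

**Lemma 13.** *Some program of length at most $16r^6L$ outputs cuts $\tilde c^1,\dots,\tilde c^q$ with $\sum_t\|c^t-\tilde c^t\|_1\le7k/r$.*

*Proof.* Treat the busy gaps from left to right. By Lemma 10(c), their selected entries appear in the same order in the sorted list. For each busy gap, apply $\mathsf{next}$ until we reach the checkpoint $\gamma$ of its first selected entry. Then, for each ideal cut $c$ of this gap in turn, move the pointer to
$$\tilde c=\gamma+\eta\lfloor(c-\gamma)/\eta\rfloor,$$
with rounding in each coordinate, and apply $\mathsf{cut}$.

By Lemma 10(d), reaching the first rounded cut takes at most $e/\eta+r$ moves. The subsequent rounded cuts are coordinatewise nondecreasing, so visiting them takes at most $e/\eta+r$ further moves. Using Lemmas 10(a) and 11, and $r\ge2$, the total length is at most
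$$K+q+\frac{6r^2k}\eta+2rK\le(9r^2+6r^6+4r^3)\frac k\tau\le8r^6\frac k\tau\le16r^6L.$$
Each coordinate is rounded by at most $\eta-1\le\tau/r^4$. The total error is therefore at most $qr\tau/r^4\le7k/r$. ∎

**Theorem 14.** *Given a panel and $m$, one can compute a list of orderings in time $n^{O(1)}m^{O(r^{10}\log r)}$ with the following property. For every reference ordering $\pi$ with $\mathrm{rad}(\pi)\le k$, the list contains an ordering $\omega$ such that, for all $j\in[m]$,*
$$\delta(\omega,\sigma_j)\le k+\sum_{v\notin D_j}g(p(v))+\frac{12k}r.$$

*Proof.* We may assume $k\le n$. Try every $\tau\in[n]$, every program of length at most $16r^6L$, and all choices for the resulting blocks. List the splices obtained. There are $n\cdot r^{O(r^6L)}=n\cdot m^{O(r^{10}\log r)}$ of them.

One of them uses the correct $\tau$, the program of Lemma 13 and the choices of Lemma 12. By Observation 8, it is within distance $7k/r$ of the splice of Lemma 12. ∎

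## 5 An approximation algorithm for Ulam Center

In this section, $\pi$ is an optimal center and $k=\mathrm{rad}(\pi)$.

### 5.1 Choosing the panel

The bound of Theorem 14 is good when $D_j$ contains many vertices of high load. We show that one panel achieves this for all $j$ simultaneously.

**Lemma 15.** *There is a panel such that, for all $j\in[m]$,*
$$\sum_{v\notin D_j}g(p(v))\le\sum_vg(p(v))\,(1-p(v))+\frac{9k}r.$$

*Proof.* We have $g'(x)=1$ for $x\le1/4$. For $x\ge1/4$,
$$g'(x)=1+\tfrac12(1-2x)(4x-1)^2+4x(1-x)(4x-1).$$
Hence $|g'|\le9$ on $[0,1]$. Let $G(x)=\int_0^xg$. Then $G(x+t)\le G(x)+g(x)t+\frac92t^2$ whenever $x,x+t\in[0,1]$.

Take a panel minimising $\sum_vG(p(v))$, and fix $j$. Replacing $j_i$ by $j$ changes the load of $v$ by
$$t_i(v)=\frac{\mathbf 1_{D_j}(v)-\mathbf 1_{D_{j_i}}(v)}r.$$
At most $2k$ of these changes are nonzero, and each has absolute value $1/r$. By minimality,
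$$0\le\sum_vg(p(v))\,t_i(v)+\frac{9k}{r^2}.$$
Summing over $i\in[r]$ gives
$$\sum_{v\in D_j}g(p(v))\ge\sum_vg(p(v))\,p(v)-\frac{9k}r.$$
Subtract both sides from $\sum_vg(p(v))$. ∎

### 5.2 The algorithm

> **Algorithm 1.** *Data:* orderings $\sigma_1,\dots,\sigma_m$ and $\varepsilon\in(0,1)$.
>
> 1. Let $r$ be the least even integer with $r\ge21/\varepsilon$, and let $\mathcal L=\{\sigma_1,\dots,\sigma_m\}$.
> 2. For every panel in $[m]^r$, add to $\mathcal L$ its consensus ordering and the list of Theorem 14.
> 3. Return an ordering of $\mathcal L$ with minimum radius.

**Theorem 16.** *For every $\varepsilon\in(0,1)$, Algorithm 1 is a deterministic $(67/35+\varepsilon)$-approximation algorithm for Ulam Center. It runs in time $(mn)^{O(r^{10}\log r)}$, where $r=O(1/\varepsilon)$. In particular, Ulam Center has a polynomial-time 1.92-approximation for an unrestricted number of inputs.*

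*Proof.* The running time follows from Construction 1 and Theorem 14. Consider the panel of Lemma 15. Put $\psi(x)=x^2-x^3/2$ and $\Psi=\sum_v\psi(p(v))$.

We first bound the radius of the consensus ordering $\zeta$. For $x\le1/2$, we have $\psi(x)\ge\frac34x^2$. For $x\ge1/2$, we have $\psi(x)\ge\frac3{16}$, because $\psi$ is increasing on $[0,1]$. Hence $\varphi\le\frac{16}3\psi$, and Lemma 6 gives
$$\mathrm{rad}(\zeta)\le k+\frac{32}3\Psi.\tag2$$

We now bound the radius of the ordering $\omega$ of Theorem 14. Since $x-(1-x)(4x-1)=(2x-1)^2$, we have $0\le(1-x)(4x-1)_+\le x$ on $[0,1]$. Therefore
$$g(x)(1-x)=x-x^2+\tfrac12x\big[(1-x)(4x-1)_+\big]^2\le x-\psi(x).$$
Combining Theorem 14, Lemma 15 and $\sum_vp(v)\le k$, we obtain
$$\mathrm{rad}(\omega)\le2k-\Psi+\frac{21k}r.\tag3$$

If $\Psi\le3k/35$, then (2) gives $\mathrm{rad}(\zeta)\le67k/35$. Otherwise, (3) gives $\mathrm{rad}(\omega)\le(67/35+\varepsilon)k$. Both orderings belong to $\mathcal L$. The last claim follows by taking $\varepsilon=1/200$. ∎

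The same list handles clustering. In the $\ell$-center and $\ell$-median problems, we choose $\ell$ orderings and measure each input against the closest one. We minimise the largest and the average distance, respectively.

**Corollary 17.** *For fixed $\ell$ and $\varepsilon>0$, the Ulam $\ell$-center and $\ell$-median problems can be approximated in polynomial time within $67/35+\varepsilon$ and $17/9+\varepsilon$, respectively.*

*Proof.* The proofs of Theorems 7 and 16 apply to any nonempty subfamily of the inputs, with the same $r$ and $L$. Indeed, its panels are among those enumerated, and the union bound in Lemma 12 only has fewer terms. So $\mathcal L$ contains an approximate center and an approximate median of each optimal cluster. It suffices to try all $\ell$-tuples from $\mathcal L$. ∎

## 6 Conclusion

We showed that Ulam Center can be approximated in polynomial time within a constant factor below 2, for any number of inputs. We also lowered the best ratio for Ulam Median from 1.968 to $17/9+\varepsilon$.

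We did not optimise the constants, and a large gap remains with the hardness results of [1, 2]. For a fixed number of inputs, the ratio of [7] is still better than ours. Can the ratio $3/2$ be reached for unrestricted $m$? Our polynomials also have very large degree, so it is natural to ask whether the factor 2 can be beaten in nearly linear time. Finally, our splices rely on each vertex occurring exactly once in each input. Can they be adapted to the center of arbitrary strings under edit distance?
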